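\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Chern subrings and element-conjugacy]{Chern subrings and element-conjugate homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kameko and Yagita proved that Chern classes fail to generate the Chow ring of $BG$ whenever $G$ is a simply connected semisimple complex group with odd torsion in its homology. They also found explicit mod $p$ cohomology classes outside the Chern subring. We derive both results from one explicit pair of homomorphisms defined on an elementary abelian $p$-group. The proof needs no motivic cohomology, no modular invariant theory and no classification of elementary abelian subgroups.
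\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is an odd prime, $H^*(-)$ is cohomology with coefficients in $\Z/p$, and $Q_0,Q_1,\dots$ are the Milnor operations. For a compact connected Lie group $G$, the Chern classes of all finite dimensional complex representations generate the \emph{Chern subring} $Ch(G)\subset H^*(BG)$. Chern classes are also defined in Totaro's Chow ring $CH^*(BG(\C))$, where $G(\C)$ is the complexification of $G$ \cite{To}.

The question whether Chern classes generate was answered negatively for $PU(3)$ by Kono and Yagita \cite{Ko-Ya} in Brown--Peterson cohomology and by Vezzosi \cite{Ve} in the Chow ring. Targa \cite{Ta} treated $PU(p)$. Kameko and Yagita \cite{Ka-Ya} added the exceptional groups, and Gu \cite{Gu} later treated $PU(n)$ for every $n$ divisible by $p$. The purpose of this paper is to give a simpler proof of the two theorems of \cite{Ka-Ya}. Here is the first.

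\begin{thm}\label{thm:main}
If $G=PU(p)$, put $x=Q_0Q_1x_2$, where $x_2$ generates $H^2(BG)\cong\Z/p$. If $(p,G)$ is one of $(3,F_4)$, $(3,E_6)$, $(3,E_7)$, $(3,E_8)$, $(5,E_8)$, put $x=Q_1Q_2x_4$, where $x_4$ generates $H^4(BG)\cong\Z/p$. In each case, $x^a\in Ch(G)$ only if $p-1$ divides $a$.
\end{thm}

The proof in \cite{Ka-Ya} compares Dickson and M\`ui invariants on a non-toral elementary abelian subgroup. It quotes the existence and the Weyl group of that subgroup from \cite{A-G-M-V}, and it takes the restrictions of $x_2$ and $x_4$ as known. We define the subgroup by matrices and compute these restrictions directly. Its Weyl group plays no role.

Following Larsen \cite{La}, call homomorphisms $\phi,\psi:A\to G$ \emph{element-conjugate} if $\phi(v)$ is conjugate to $\psi(v)$ for each $v\in A$. Chern classes cannot distinguish two such homomorphisms. We prove Theorem~\ref{thm:main} by writing down a pair which $x^a$ does distinguish.

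To pass to Chow rings, Kameko and Yagita compute a second Chern class of $E_8$, use it to lift $x_4$ to motivic cohomology by a lemma of Yagita, and apply motivic Milnor operations. We replace all of this by the next proposition, which is proved by restricting the class of one variety of matrices to two points.

\begin{prop}\label{prop:chow}
Let $G$ be a compact connected Lie group and $A$ an elementary abelian $p$-group. Suppose that two element-conjugate homomorphisms $\phi,\psi:A\to G$ induce different maps $H^*(BG)\to H^*(BA)$. Then Chern classes do not generate the $\Z_{(p)}$-algebra $CH^*(BG(\C))_{(p)}$.
\end{prop}

The pair used for Theorem~\ref{thm:main} therefore gives the second theorem as well.

\begin{thm}\label{thm:chow}
For every pair $(p,G)$ in Theorem~\ref{thm:main}, Chern classes generate a proper subalgebra of $CH^*(BG(\C))_{(p)}$.
\end{thm}

The same follows for every simply connected semisimple group with $p$-torsion in its integral homology. Indeed, by Borel \cite{Bo}, such a group has one of the listed exceptional groups as a direct factor. Restriction to that factor is surjective on Chow rings and preserves Chern classes. The motivic argument shows in addition that $x$ itself is algebraic; neither theorem asserts this, and we do not reprove it.

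Several ideas below have precedents. Element-conjugacy underlies Green and Leary's description of the spectrum of the Chern subring \cite{Gr-Le}. Borel, Friedman and Morgan \cite{B-F-M} study commuting triples and their Chern--Simons invariants through the centralizer of one member. Our rank three subgroup is a variant of the one in Kameko \cite{Ka}, where a degree four class is detected on it by spectral sequences. Proposition~\ref{prop:chow} can also be deduced from Hemminger's computation of Lannes's $T$-functor on equivariant Chow rings \cite{He}. Our direct proof needs neither the $T$-functor nor Steenrod operations. Its use of a faithful representation and of fixed points goes back to Quillen \cite{Qu}.

Section~2 contains two lemmas on elementary abelian $p$-groups. The homomorphisms are constructed in \S3, where the theorems are deduced. Proposition~\ref{prop:chow} is proved in \S4.

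\section{Elementary abelian $p$-groups and Chern classes}

We write $\phi^*$ for the map induced by $B\phi$.

\begin{lemma}\label{lem:character}
Let $A$ be a finite group and let $\phi,\psi:A\to G$ be element-conjugate. For every complex representation $\rho$ of $G$, the representations $\rho\phi$ and $\rho\psi$ are isomorphic. In particular, $\phi^*$ and $\psi^*$ agree on all Chern classes.
\end{lemma}

\begin{proof}
The two representations have the same character.
\end{proof}

Put $A_n=(\Z/p)^n$. Then
\[
H^*(BA_n)=\Z/p[t_1,\dots,t_n]\otimes\Lambda(u_1,\dots,u_n),
\]
where $u_i\in H^1(BA_n)$ is the $i$-th coordinate. Each $Q_k$ is a graded derivation with $Q_ku_i=t_i^{p^k}$ and $Q_kt_i=0$. Consider the nonzero polynomials
\[
e_2=\begin{vmatrix}t_1&t_2\\ t_1^p&t_2^p\end{vmatrix},\qquad
e_3=\begin{vmatrix}t_1&t_2&t_3\\ t_1^p&t_2^p&t_3^p\\ t_1^{p^2}&t_2^{p^2}&t_3^{p^2}\end{vmatrix}.
\]
Fix a generator $r$ of $(\Z/p)^\times$, and let $\sigma$ be the automorphism of $A_n$ which multiplies the first coordinate by $r$. Since $r^p=r$, the map $\sigma^*$ multiplies the first column of each determinant by $r$. Hence
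\begin{equation}\label{eq:sigma}
\sigma^*e_n=re_n.
\end{equation}

\begin{lemma}\label{lem:milnor}
{\rm (1)} If $y\in H^2(BA_2)$ and $\lambda$ is the coefficient of $u_1u_2$ in $y$, then $Q_0Q_1y=-\lambda e_2$.

{\rm (2)} If $y\in H^4(BA_3)$ satisfies $Q_0y=0$ and $\lambda$ is the coefficient of $t_3u_1u_2$ in $y$, then $Q_1Q_2y=-\lambda e_3$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:minor}
Q_kQ_{k+1}(u_iu_j)=-\bigl(t_i^{p^k}t_j^{p^{k+1}}-t_j^{p^k}t_i^{p^{k+1}}\bigr),
\end{equation}
which gives (1). For (2), write
\[
y=f_0+f_1u_2u_3+f_2u_3u_1+f_3u_1u_2,
\]
with $f_0$ quadratic and $f_1,f_2,f_3$ linear in $t_1,t_2,t_3$. The equation $Q_0y=0$ says that $f_it_j=f_jt_i$ for $1\le i,j\le3$, so $f_i=\lambda t_i$ for $i=1,2,3$. Now apply \eqref{eq:minor} and expand $e_3$ along its first row.
\end{proof}

\section{Chern subrings in mod $p$ cohomology}

The following proposition supplies the required pairs. We put $n=2$ for $G=PU(p)$ and $n=3$ for the exceptional groups.

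\begin{prop}\label{prop:pair}
For each $(p,G)$ in Theorem~\ref{thm:main}, there is a homomorphism $\phi:A_n\to G$ such that

{\rm (1)} $\phi$ and $\phi\sigma$ are element-conjugate;

{\rm (2)} $\phi^*x$ is a nonzero scalar multiple of $e_n$.
\end{prop}

Let $\zeta$ be a primitive $p$-th root of unity, regarded also as a scalar matrix in $SU(p)$. For the exceptional groups we use two classical facts.

\smallskip
(a) (Bott and Samelson \cite{Bo-Sa}.) \emph{If $G$ is simple and simply connected, the inclusion of the subgroup $SU(2)$ of a long root is an isomorphism on $\pi_3$.}

Both classifying spaces are $3$-connected, so the inclusion is an isomorphism on their fourth cohomology, with integral or mod $p$ coefficients. Thus $Q_0x_4=0$, and $x_4$ has nonzero pullback along the coroot $\beta^\vee:S^1\to G$ of any long root $\beta$.

\smallskip
(b) (Borel and de Siebenthal \cite{Bo-Si}.) \emph{Let $(p,G)$ be $(3,F_4)$ or $(5,E_8)$, with maximal torus $T$. The simple root $\beta$ with coefficient $p$ in the highest root is long. Deleting it from the extended Dynkin diagram leaves the diagram of a subgroup $K\supset T$, and}
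\[
K\cong\bigl(SU(p)\times SU(p)\bigr)/\langle(\zeta,\zeta^2)\rangle.
\]

To check the kernel, note that it is the coroot lattice of $G$ modulo that of $K$, so it is generated by the class of $\beta^\vee$. The coefficients of $-p\beta^\vee$ in the simple coroots of the two factors are $(1,2)$ and $(2,1)$ for $F_4$, and $(1,2,3,4)$ and $(2,4,6,3)$ for $E_8$. Modulo $p$ these are $(1,\dots,p-1)$ and twice that vector, which give the central elements $\zeta$ and $\zeta^2$.

\begin{proof}[Proof of Proposition~\ref{prop:pair}]
Let $X=\mathrm{diag}(1,\zeta,\dots,\zeta^{p-1})$ and let $Y$ be the cyclic permutation matrix with $XY=\zeta YX$. Both have order $p$ and lie in $SU(p)$. For $0\ne(i,j)\in A_2$, the matrix $X^iY^j$ has every $p$-th root of unity as an eigenvalue. This is clear if $j=0$. Otherwise it is a monomial matrix belonging to a $p$-cycle, whose nonzero entries have product $1$. Therefore
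\begin{equation}\label{eq:conj}
X^iY^j\text{ is conjugate to }X\text{ in }SU(p)\quad\text{for }(i,j)\ne0.
\end{equation}

\smallskip
\emph{The case $G=PU(p)$.} Take for $\phi$ the homomorphism $\eta(i,j)=[X^iY^j]$. Then (1) follows from \eqref{eq:conj}.

The central extension $SU(p)\to PU(p)$ defines a class in $H^2(BPU(p))$. Its pullback by $\eta$ classifies the nonabelian extension $\langle X,Y\rangle\to A_2$. Linear combinations of $t_1,t_2$ classify pullbacks of $\Z/p^2\to\Z/p$, which are abelian. Since $H^2(BPU(p))$ is one-dimensional, we conclude that
\begin{equation}\label{eq:heis}
\text{the coefficient of }u_1u_2\text{ in }\eta^*x_2\text{ is nonzero.}
\end{equation}
Lemma~\ref{lem:milnor}(1) now gives (2).

\smallskip
\emph{The cases $(3,F_4)$ and $(5,E_8)$.} In the group $K$ of (b), the elements $[X,X^2]$ and $[Y,Y]$ commute, and $w=[1,\zeta]$ is central of order $p$. So we have homomorphisms
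\begin{align*}
\theta&:A_2\to K, & \theta(i,j)&=[X^iY^j,X^{2i}Y^j],\\
\mu&:K\times\Z/p\to G, & \mu(g,k)&=gw^k.
\end{align*}
Put $\phi=\mu\circ(\theta\times\mathrm{id})$. If $(i,j)\ne0$, both $\phi(i,j,k)$ and $\phi(ri,j,k)$ are conjugate to $[X,X]w^k$ by \eqref{eq:conj}. If $(i,j)=0$, they are equal. This proves (1).

Since $H^1(BK)=0$, the K\"unneth formula gives
\[
\mu^*x_4=y_4+y_3u_3+y_2t_3+y_0t_3^2,\qquad y_d\in H^d(BK).
\]
It suffices to show that $y_2\ne0$. Indeed, the first projection $\pi:K\to PU(p)$ has kernel $SU(p)$, so it induces an isomorphism on $H^2$ of classifying spaces. If $y_2\neq0$, it is therefore a nonzero multiple of $\pi^*x_2$. As $\pi\theta=\eta$, the coefficient of $t_3u_1u_2$ in $\phi^*x_4$ is then nonzero by \eqref{eq:heis}, and Lemma~\ref{lem:milnor}(2) gives (2).

We detect $y_2$ on the torus. Write $w=\gamma(\zeta)$ with $\gamma\in\mathrm{Hom}(S^1,T)$. Every simple root other than $\beta$ is a root of $K$, hence is trivial on $w$. The center of $G$ is trivial, so $\beta(w)\ne1$. In other words, $\langle\beta,\gamma\rangle\not\equiv0\pmod p$.

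The restriction of $x_4$ to $BT$ is a Weyl-invariant quadratic form $q$ on $\mathrm{Hom}(S^1,T)$ with values in $\Z/p$, and $q(\beta^\vee)\ne0$ by (a). Put $b(v,v')=q(v+v')-q(v)-q(v')$. Invariance under the reflection in $\beta$ gives $b(\gamma,\beta^\vee)=b(\gamma-\langle\beta,\gamma\rangle\beta^\vee,-\beta^\vee)$, that is,
\[
b(\gamma,\beta^\vee)=\langle\beta,\gamma\rangle\,q(\beta^\vee)\ne0.
\]
The composite $\mu\circ(\beta^\vee\times\mathrm{id}):S^1\times\Z/p\to G$ sends $(\xi,k)$ to $\beta^\vee(\xi)\gamma(\zeta^k)\in T$. It thus pulls $x_4$ back to
\[
q(\beta^\vee)\,s^2+b(\gamma,\beta^\vee)\,st_3+q(\gamma)\,t_3^2,
\]
where $s$ is the standard generator of $H^2(BS^1)$. Hence $y_2$ pulls back to $b(\gamma,\beta^\vee)s\ne0$, as required.

\smallskip
\emph{The cases $(3,E_6)$, $(3,E_7)$ and $(3,E_8)$.} Compose the homomorphism for $F_4$ with the standard inclusions $F_4\subset E_6\subset E_7\subset E_8$. This preserves (1). The subgroup $SU(2)$ of a long root of $F_4$ is a root subgroup in each of the larger groups. By (a), $x_4$ restricts to a generator of $H^4(BF_4)$, so (2) is preserved too.
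\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:chow}]
Take $\phi$ from Proposition~\ref{prop:pair} and put $\psi=\phi\sigma$. Then $\phi^*(x^a)$ is a nonzero polynomial in $t_1,\dots,t_n$, and by \eqref{eq:sigma},
\[
\psi^*(x^a)=r^a\phi^*(x^a).
\]
If $x^a\in Ch(G)$, Lemma~\ref{lem:character} forces $r^a=1$, so $p-1$ divides $a$. This proves Theorem~\ref{thm:main}. Since $r\ne1$, we also have $\psi^*x\ne\phi^*x$, and Theorem~\ref{thm:chow} follows from Proposition~\ref{prop:chow}.
\end{proof}

\section{Proof of Proposition~\ref{prop:chow}}

From now on $G$ denotes the complex group $G(\C)$; this does not change the homotopy type of $BG$. We use only the basic properties of equivariant Chow rings of smooth varieties \cite{Ed-Gr,To}: pullback, homotopy invariance, the projective bundle formula and the self-intersection formula. We also use that the fixed locus of a finite group acting on a smooth complex variety is smooth and closed, its tangent vectors being the invariant ones \cite{Iv}.

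Choose an embedding $G\subset GL_m(\C)$ in which $\phi(A)$ lies in the group $D$ of invertible diagonal matrices. By Lemma~\ref{lem:character}, there is $h\in GL_m(\C)$ with $\psi=h\phi h^{-1}$. The connected group $\Gamma=G\times D$ acts linearly on the space $M$ of $m\times m$ matrices by $(g,d)\cdot P=gPd^{-1}$. Define
\[
\Phi=(\phi,\phi):A\to\Gamma,\qquad \Psi=(\psi,\phi):A\to\Gamma.
\]
Then $\Phi(A)$ fixes the identity matrix $1$, and $\Psi(A)$ fixes $h$. We construct a $\Gamma$-stable subvariety which contains the first point but not the second.

The set
\[
F=\{P\in GL_m(\C)\mid P\phi(A)P^{-1}\subset G\}
\]
is the inverse image of the fixed locus of $A$ under the smooth map $GL_m(\C)\to G\backslash GL_m(\C)$, where $A$ acts on both varieties through $\Phi$. Hence $F$ is smooth and closed in $GL_m(\C)$. Its normal space at $1$ is the representation
\[
N=V/V^A,\qquad V=\mathfrak{gl}_m(\C)/\mathrm{Lie}(G),
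\]
which is a sum of nontrivial characters of $A$.

Let $Z$ be the connected component of $F$ containing $1$. It is stable under $\Gamma$, because $F$ is stable and $\Gamma$ is connected. Moreover, $h\notin Z$. Otherwise, a path $P_\tau$ in $Z$ from $1$ to $h$ would give a path of homomorphisms $P_\tau\phi P_\tau^{-1}:A\to G$ from $\phi$ to $\psi$. Then $B\phi$ and $B\psi$ would be homotopic, contrary to the hypothesis. Since $Z$ is closed in $GL_m(\C)$, its closure $\overline Z$ in $M$ also misses $h$.

By homotopy invariance, the class $[\overline Z]\in CH^*_\Gamma(M)$ is pulled back from a class $z\in CH^*(B\Gamma)$. So $\Phi^*z$ and $\Psi^*z$ are the $A$-equivariant restrictions of $[\overline Z]$ to the fixed points $1$ and $h$. The first is given by the self-intersection formula for $Z\subset GL_m(\C)$, and the second vanishes because $h\notin\overline Z$:
\[
\Phi^*z=c_{\mathrm{top}}(N),\qquad \Psi^*z=0.
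\]
The image of $c_{\mathrm{top}}(N)$ in $H^*(BA)$ is a product of nonzero linear forms in the $t_i$, so it is nonzero. Thus $\Phi$ and $\Psi$ induce different ring homomorphisms $CH^*(B\Gamma)\to H^*(BA)$.

Finally, $BD$ is approximated by products of projective spaces, so the projective bundle formula gives
\[
CH^*(B\Gamma)=CH^*(BG)\otimes CH^*(BD).
\]
The two homomorphisms agree on $CH^*(BD)$, since $\Phi$ and $\Psi$ have the same second component. They must therefore differ on $CH^*(BG)$. Consequently $\phi$ and $\psi$ induce different $\Z_{(p)}$-algebra homomorphisms $CH^*(BG)_{(p)}\to H^*(BA)$. These agree on all Chern classes by Lemma~\ref{lem:character}, so Chern classes do not generate $CH^*(BG)_{(p)}$. \qed

\end{document}
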